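\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{op}{Open problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathrm{Tr}}
\newcommand{\mc}{\mathcal}
\newcommand{\mrm}{\mathrm}
\newcommand{\lt}{\mc{L}_\T}
\newcommand{\vphi}{\varphi}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\pat}{\mrm{PAT}}
\newcommand{\pk}{\mrm{PK}}
\newcommand{\indt}{\mrm{IT}}
\newcommand{\vf}{\mrm{VF}}
\newcommand{\aca}{\mrm{ACA}_0}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Sent}{\mrm{Sent}}
\newcommand{\WF}{\mrm{WF}}
\newcommand{\Thy}{\mrm{Th}}
\newcommand{\Prec}{\mrm{Prec}}
\newcommand{\sth}{\;|\;}
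\newcommand{\corn}[1]{\ulcorner #1\urcorner}

\title{The Limits of Supervaluation-Style Truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stern's project of supervaluation-style truth seeks a version of Kripke's theory that behaves like the supervaluational one and has an $\nat$-categorical axiomatization. Dopico, Nicolai and Stern found that each known candidate loses either the $\omega$-rule or classical soundness. We prove that this happens for every monotone operator. In particular, no extension of Cantini's $\vf$ or Stern's $\indt$ axiomatizes any monotone fixed-point semantics. We also prove that no admissibility condition, however complex, makes the supervaluational fixed points axiomatizable. On the positive side, $\vf$ plus a single axiom is $\nat$-categorical for supervaluation over the precisifications arithmetical in the truth set, and it proves exactly the first-order consequences that Kripke's definition has in $\aca$. This fails once the $\omega$-jump is allowed. Finally, we solve both open problems of Dopico, Nicolai and Stern on proof-theoretic strength.
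\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A semantic theory of truth selects a class $\mathfrak S$ of extensions for the truth predicate, while an axiomatic theory lays down principles for it. Fischer, Halbach, Kriener and Stern \cite{FHKS} proposed a test of whether the two agree. A recursively enumerable theory $\Sigma$ is an \emph{$\nat$-categorical axiomatization} of $\mathfrak S$ if, for all $S\subseteq\omega$,
\[
(\nat,S)\vDash\Sigma\quad\text{iff}\quad S\in\mathfrak S.
\]
The Strong Kleene fixed points of \cite{Kr} pass the test, by means of the theory $\mrm{KF}$. They omit many classical validities, however. Kripke's supervaluational fixed points contain these validities, but for the familiar schemes they fail the test \cite{FHKS}. So Cantini's $\vf$ \cite{Ca90}, the standard axiomatic theory of supervaluational truth, is sound for its intended semantics without capturing it.

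Stern \cite{St} responded by looking for another Kripke construction, one with a supervaluational character that a $\vf$-style theory does capture. The claim that there is one is called the \textsc{SSK-thesis} in \cite{DNS}. For his theory $\indt$, Stern needed an operator with four features:

\smallskip
\begin{quote}
\textsc{Monotonicity.} Enlarging a hypothesis never removes a truth.

\textsc{Closure.} The consistent fixed points are closed under classical $\omega$-logic and the introduction rules for `true' and `not true'.

\textsc{Classical soundness.} Each member of a consistent fixed point $S$ holds in $(\nat,S)$.

\textsc{Axiomatizability.} There are consistent fixed points, and they have an $\nat$-categorical axiomatization.
\end{quote}
\smallskip

\noindent Dopico, Nicolai and Stern \cite{DNS} discovered that Stern's proposal conflated two operators. One of them, $\mrm{SSK}$, violates the $\omega$-rule. The other, $\Theta$, has classically unsound fixed points. They axiomatize each separately, which vindicates a weaker form of the thesis, and they conclude that the two approaches resist unification. Since their results concern particular operators, it remained possible that a better operator has all four features.

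We show that none does, and we determine what can be achieved instead.
\begin{itemize}
\item The four features are jointly inconsistent (Theorem \ref{thm:main}). The operator is not assumed to be definable or to come from an evaluation scheme. Any three of the features are compatible.
\item No supervaluation scheme is axiomatizable, whatever class of precisifications it admits, and whether or not it is classically sound (Theorem \ref{thm:phi}).
\item Supervaluational truth is axiomatizable when the quantifier over precisifications receives Henkin semantics. One axiom has to be added to $\indt$ or $\vf$. The standard models of the resulting theory are the supervaluational fixed points of $\omega$-models of $\aca$, and the least of them is Kripke's (Theorem \ref{thm:henkin} and Corollary \ref{cor:henkin}). The correspondence extends to nonstandard models (Theorem \ref{thm:complete}) and breaks down at the $\omega$-jump (Theorem \ref{thm:sharp}).
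\item The theories $\pk$, $\indt^-$ and $\indt^*$ of \cite{DNS} have proof-theoretic ordinal $\vphi_{\varepsilon_0}0$, whereas $\pk^+$ has ordinal $\vphi_{\varepsilon_1}0$ (Theorem \ref{thm:strength}). This answers the two open problems of that paper.
\end{itemize}

The closest earlier impossibility result is that of \cite{FHKS}. It exploits the fact that the familiar schemes admit so many precisifications that each fixed point is $\Pi^1_1$-hard. No such argument is available for our first two results: by the Gandy basis theorem, $\vf$ has standard models that are not $\Pi^1_1$-hard. The obstruction we find lies in the way the fixed points are ordered by inclusion.

Sections \ref{sec:prelim} and \ref{sec:def} contain the preliminaries and three lemmas on definability. Section \ref{sec:nogo} proves the impossibility theorems, Section \ref{sec:ncat} gives the new axiomatization, and Section \ref{sec:pt} deals with proof-theoretic strength.

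\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Language and theories}
Our conventions are those of \cite{Ha} and \cite{DNS}. The language $\lt$ adds a predicate $\T$ to that of arithmetic, and $\pat$ is Peano arithmetic with induction for $\lt$. We identify expressions with their codes and use the logical symbols also for the corresponding operations on codes. $\Sent$ is the set of sentences, $s,t$ range over closed terms when used in axioms, and $t^\circ$ is the value of $t$. We write $X\vDash\vphi$ for $(\nat,X)\vDash\vphi$, and $\Thy(X)$ for the set of such $\vphi$. For a formula $A(x)$, the formula $\vphi^A$ results from $\vphi$ by replacing each $\T t$ by $A(t)$, renaming bound variables if necessary.

The theory $\indt^-$ consists of $\pat$ and the universal closures of the following axioms, where $\vphi,\psi$ and $\forall v\chi$ range over sentences:
\begin{align}
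\tag{K1}&(\T(s=t)\lra s^\circ=t^\circ)\wedge(\T(s\neq t)\lra s^\circ\neq t^\circ)\\
\tag{K2}&\T\vphi\wedge\T\psi\ra\T(\vphi\wedge\psi)\\
\tag{K3}&\T\vphi\wedge\mrm{Pr}_\pat(\vphi\ra\psi)\ra\T\psi\\
\tag{K4}&\forall t\,\T(\chi(t/v))\ra\T(\forall v\chi)\\
\tag{K5}&\T x\ra\T\corn{\T\dot x}\\
\tag{K6}&\T(\neg x)\vee\neg\Sent(x)\ra\T\corn{\neg\T\dot x}\\
\tag{K7}&\T x\ra\Sent(x)\wedge\neg\T(\neg x).
\end{align}
The theory $\indt^*$ adds the converses of (K5) and (K6). Stern's $\indt$ further adds the schema $\T$-Out, that is, $\T\corn{\vphi(\dot{\vec x})}\ra\vphi(\vec x)$.\footnote{These presentations are equivalent to those of \cite{DNS}. The axioms IT3 and IT5 listed there are redundant, because (K1)--(K6) give closure under the Strong Kleene clauses and every truth $\vphi$ follows from $\vphi\wedge\vphi$. Axiom IT10 is obtained by (K6) and (K4). Conversely, $\T x\ra\Sent(x)$ follows from (K5), (K6) and consistency.} Cantini's $\vf$ is equivalent to $\indt+\T\corn{\mrm{Con}}$, where $\mrm{Con}$ is $\forall x\neg(\T x\wedge\T(\neg x))$.

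\subsection{Supervaluations and $\omega$-theories}
A set $S\subseteq\Sent$ is \emph{consistent} if it contains no pair $\vphi,\neg\vphi$. It is \emph{classically sound} if $S\vDash\vphi$ for all $\vphi\in S$. We call $X$ a \emph{precisification} of $S$, and write $S\sqsubseteq X$, if
\[
S\subseteq X\subseteq\Sent\quad\text{and there is no $\vphi\in X$ with }\neg\vphi\in S.
\]
This relation is transitive. Every class $\Phi\subseteq\mc P(\omega)$, regarded as an admissibility condition, determines a monotone jump
\[
J_\Phi(S):=\{\vphi\sth X\vDash\vphi\text{ for all $X\in\Phi$ with }S\sqsubseteq X\}.
\]
The schemes $\mrm{VB}$, $\mrm{VC}$ and $\mrm{MC}$ admit all sets, the consistent sets, and the maximal consistent sets, respectively.

\begin{dfn}
An \emph{$\omega$-theory} is a set $S$ with $S\vDash\indt^-$.
\end{dfn}

Note that the introduction rules (K5) and (K6) are part of this notion. The precise meaning of \textsc{Closure} is that all consistent fixed points are $\omega$-theories. This is plainly so for each $J_\Phi$. The $\omega$-theories are exactly the consistent fixed points of $\Theta$ \cite[\S6.1]{DNS}.

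We need an effective form of the Henkin--Orey completeness theorem. The connection between that theorem and supervaluation is already used in \cite{Ca90} and \cite[\S7]{DNS}.

\begin{lemma}\label{lem:orey}
If $S$ is an $\omega$-theory and $\vphi$ is a sentence not in $S$, there is $X\vDash S$ such that $X\nvDash\vphi$ and $\Thy(X)$ is recursive in $S$.
\end{lemma}
\begin{proof}
Call $\chi$ \emph{possible} if $\neg\chi\notin S$. Enumerate the sentences as $\psi_0,\psi_1,\dots$, and build longer and longer possible conjunctions, starting with $\neg\vphi$. At step $i$, conjoin $\psi_i$ if the result is possible, and $\neg\psi_i$ otherwise. If the new conjunct is $\exists v\theta$, also conjoin $\theta(\bar n)$ for the least $n$ that keeps the conjunction possible. Such an $n$ exists by the $\omega$-rule.

The set $H$ of those $\psi_i$ that are conjoined at step $i$ is recursive in $S$. It is a complete, logically consistent extension of $S\cup\{\neg\vphi\}$ with numerals as witnesses. By induction on sentences, $H=\Thy(X)$ for $X=\{n\sth\T\bar n\in H\}$.
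\end{proof}

Thus every $\omega$-theory $S$ satisfies
\begin{equation}\label{eq:basic}
S=\bigcap\{\Thy(X)\sth X\vDash S\},\qquad\text{and}\qquad X\vDash S\text{ implies }S\sqsubseteq X.
\end{equation}
The second claim holds by (K5) and (K6). We use both constantly.

\subsection{Trees}
A \emph{tree} is a set of finite sequences of numbers that contains $\varnothing$ and is closed under initial segments. A \emph{child} of a sequence extends it by one term. \emph{Branches} are infinite. A \emph{simulation} of a tree $L$ in a tree $U$ is a map $f\colon L\to U$ such that $f(\varnothing)=\varnothing$ and $f$ sends the children of each $s$ to children of $f(s)$. A simulation takes branches to branches.

Fix uniformly primitive recursive trees $L_l$ such that $\WF:=\{l\sth L_l\text{ is well-founded}\}$ is $\Pi^1_1$-complete. All pointclasses are lightface. We use the following standard facts \cite{Sa}.
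\begin{itemize}
\item $\WF$ is not $\Sigma^1_1$, and each ill-founded $L_l$ has a branch recursive in $\WF$.
\item Every $\Pi^1_1$ relation on numbers is uniformized by a partial function with $\Pi^1_1$ graph.
\item Any two $\Pi^1_1(Y)$ sets have disjoint $\Pi^1_1(Y)$ subsets with the same union (reduction).
\end{itemize}
A class with an $\nat$-categorical axiomatization is $\Sigma^1_1$. This remains so if the axioms may use auxiliary predicates or form a hyperarithmetical set.

\section{Definability in $\omega$-theories}\label{sec:def}

We say that $S$ \emph{decides} $Y\subseteq\omega$ by the formula $A(x)$ if $A(\bar n)\in S$ for $n\in Y$ and $\neg A(\bar n)\in S$ for $n\notin Y$. For an $\omega$-theory $S$, this means that $A$ defines $Y$ in every $X\vDash S$. The first lemma relativizes a familiar property of Kripke's least fixed point (cf.\ \cite{Bu,McG}).

\begin{lemma}\label{lem:sep}
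Let $S$ be an $\omega$-theory that decides $Y$, and let $P,Q$ be disjoint $\Pi^1_1(Y)$ sets. There is a formula $F(x)$ such that $F(\bar n)\in S$ for $n\in P$, and $\neg F(\bar n)\in S$ for $n\in Q$. The same holds for relations.
\end{lemma}
\begin{proof}
Take trees $P_n,Q_n$, uniformly recursive in $Y$, such that $P_n$ is well-founded iff $n\in P$, and $Q_n$ is well-founded iff $n\in Q$. Since $S$ decides $Y$, there are formulae that define these trees in every $X\vDash S$. By the diagonal lemma, choose $D(n,s,t)$ equivalent to
\[
\text{for each child $s'$ of $s$ in $P_n$ there is a child $t'$ of $t$ in $Q_n$ with }\T\corn{D(\dot n,\dot s',\dot t')}.
\]

Suppose $n\in P$. Then $Q_n$ has a branch $b$. We show by induction on $s\in P_n$ that $D(\bar n,\bar s,\bar t)\in S$ for all $t$ on $b$. Let $t'$ be the child of $t$ on $b$. By the induction hypothesis, every $X\vDash S$ contains $D(\bar n,\bar s',\bar t')$ for all children $s'\in P_n$ of $s$. So every such $X$ satisfies $D(\bar n,\bar s,\bar t)$, and \eqref{eq:basic} applies.

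Suppose $n\in Q$. Then $P_n$ has a branch $c$. We show by induction on $t\in Q_n$ that $\neg D(\bar n,\bar s,\bar t)\in S$ for all $s$ on $c$. Let $s'$ be the child of $s$ on $c$. By the induction hypothesis, no $X\vDash S$ contains $D(\bar n,\bar s',\bar t')$ for any child $t'\in Q_n$ of $t$. So every such $X$ satisfies $\neg D(\bar n,\bar s,\bar t)$.

Hence $F(x):=D(x,\varnothing,\varnothing)$ is as required.
\end{proof}

The next lemma adapts Shepherdson's representability argument \cite{Sh}.

\begin{lemma}\label{lem:hard}
If an $\omega$-theory $S$ decides $Y$ and is $\Pi^1_1(Y)$, then $\WF$ is recursive in $S$.
\end{lemma}
\begin{proof}
Reduce the sets $\{(l,m)\sth l\in\WF\}$ and $\{(l,m)\sth m\in S\}$ to disjoint $\Pi^1_1(Y)$ sets $P$ and $Q$. Take $F$ from Lemma \ref{lem:sep}, and compute from $l$ a sentence $\sigma_l$ provably equivalent to $F(\bar l,\corn{\sigma_l})$.

If $(l,\sigma_l)$ were in $Q$, both $\sigma_l$ and $\neg\sigma_l$ would be in $S$. Therefore each of the conditions $l\in\WF$ and $\sigma_l\in S$ implies $(l,\sigma_l)\in P$. This in turn implies both conditions. So $l\in\WF$ iff $\sigma_l\in S$.
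\end{proof}

Now let $\mc C$ be a $\Sigma^1_1$ class. Fix a recursive tree $W$ whose nodes are pairs $u=(\sigma,w)$ of sequences of equal length, with $\sigma$ binary, such that the first coordinates of the branches of $W$ are the characteristic functions of the members of $\mc C$. Put $\mrm{pos}(u):=\{i<|\sigma|\sth\sigma(i)=1\}$ and
\[
U_\vphi(Y):=\{u=(\sigma,w)\in W\sth \mrm{pos}(u)\subseteq Y,\text{ and }\sigma(\vphi)=1\text{ if }\vphi<|\sigma|\}.
\]
This tree increases with $Y$, and
\begin{equation}\label{eq:U}
U_\vphi(Y)\text{ has a branch}\quad\text{iff}\quad\vphi\in S\subseteq Y\text{ for some }S\in\mc C.
\end{equation}
If $\mc C$ has a least element $I$ and $\vphi\in I$, then $I$ itself provides a branch of $U_\vphi(I)$. We cannot expect $I$ to decide that branch. It does decide simulations of all the well-founded trees $L_l$.

\begin{lemma}\label{lem:sim}
Let $\mc C$ be a $\Sigma^1_1$ class of $\omega$-theories with least element $I$. There is a formula $G$ with the following property. For all $l\in\WF$ and $\vphi\in I$ there is a simulation $f_{l,\vphi}$ of $L_l$ in $U_\vphi(I)$ such that, for all $X\vDash I$, all $s\in L_l$ and all $u$,
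\[
X\vDash G(\bar l,\corn\vphi,\bar s,\bar u)\quad\text{iff}\quad u=f_{l,\vphi}(s).
\]
\end{lemma}
\begin{proof}
The set $I=\bigcap\mc C$ is $\Pi^1_1$. Let $R$ be the least relation such that $R(l,\vphi,s,u)$ holds whenever
\[
u\in U_\vphi(I),\text{ and for each child $s'$ of $s$ in $L_l$ there is a child $u'$ of $u$ with }R(l,\vphi,s',u').
\]
By leastness, every tuple in $R$ satisfies the displayed condition. Since $I$ occurs positively in that condition, being closed under the rule is a $\Sigma^1_1$ property of relations. So $R$ is $\Pi^1_1$.

By uniformization, there is a partial function $g$ with $\Pi^1_1$ graph such that $g(l,\vphi,s',u)$ is a child $u'$ of $u$ with $R(l,\vphi,s',u')$, whenever one exists. Define
\[
f_{l,\vphi}(\varnothing):=\varnothing,\qquad f_{l,\vphi}(s'):\simeq g(l,\vphi,s',f_{l,\vphi}(s))\quad\text{for $s'$ a child of $s$}.
\]
The relations `$f_{l,\vphi}(s)=u$' and `$f_{l,\vphi}(s)$ is defined and differs from $u$' are disjoint and $\Pi^1_1$ in all four arguments. Let $G$ be given for them by Lemma \ref{lem:sep}, with $S=I$ and $Y=\varnothing$.

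Suppose $l\in\WF$ and $\vphi\in I$. Since $I\in\mc C$, the tree $U_\vphi(I)$ has a branch $b$. Induction on $L_l$ gives $R(l,\vphi,s,u)$ for all $s\in L_l$ and all $u$ on $b$. In particular $R(l,\vphi,\varnothing,\varnothing)$. By induction on the length of $s\in L_l$, it follows that $f_{l,\vphi}(s)$ is defined and $R(l,\vphi,s,f_{l,\vphi}(s))$ holds. So $f_{l,\vphi}$, restricted to $L_l$, is a simulation in $U_\vphi(I)$.
\end{proof}

\section{Supervaluation-style truth: two impossibility theorems}\label{sec:nogo}

\subsection{Monotone operators}

\begin{thm}\label{thm:main}
Let $J$ be any monotone map from consistent sets of sentences to sets of sentences. Suppose that $J$ has a consistent fixed point, and that all its consistent fixed points are classically sound $\omega$-theories. Then the class of these fixed points is not $\Sigma^1_1$.
\end{thm}

The theorem follows from a fact about the inclusion order.

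\begin{prop}\label{prop:join}
Let $\mc C$ be a nonempty $\Sigma^1_1$ class of $\omega$-theories. Suppose that every subfamily with an upper bound in $\mc C$ has a least upper bound in $\mc C$. Then some member of $\mc C$ is not classically sound.
\end{prop}

We shall find a bounded union $Y$ of members of $\mc C$ that describes itself and wrongly declares some tree to lack branches recursive in the truth set. The least member of $\mc C$ above $Y$ then computes such a branch. We obtain $Y$ by overspill, in the manner of Harrison's pseudo-well-orderings \cite{Har}.

\begin{proof}
The empty family has a least upper bound, so $\mc C$ has a least element $I$. Let $\nu_l$ be the $\lt$-sentence
\[
\text{`no branch of $L_l$ is recursive in $\T$'.}
\]
Let $E$ be the set of $l$ for which there are a set $Y$ and a formula $F(z,y)$ such that:
\begin{enumerate}
\item[(a)] $\nu_l\in Y$, and $Y$ is included in a member of $\mc C$;
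\item[(b)] if $m\in Y$, then $F(\bar n,\bar m)\in Y$ for some $n$; if $m\notin Y$, then $\neg F(\bar n,\bar m)\in Y$ for all $n$;
\item[(c)] for each $\vphi\in Y$ there is a simulation of $L_l$ in $U_\vphi(Y)$.
\end{enumerate}
The set $E$ is $\Sigma^1_1$, because $\Sigma^1_1$ is closed under number quantifiers.

\smallskip
\emph{Step 1: $\WF\subseteq E$.} Fix $l\in\WF$. With the notation of Lemma \ref{lem:sim}, put
\[
B_\vphi:=\bigcup_{s\in L_l}\mrm{pos}(f_{l,\vphi}(s))\subseteq I\qquad(\vphi\in I).
\]
From $G$ we obtain a formula $B(x,y)$ such that, for $\vphi\in I$, the formula $B(\corn\vphi,y)$ defines $B_\vphi$ in every $X\vDash I$.

The diagonal lemma provides $F(z,y)$ with the following behaviour in every structure $(\nat,X)$. The formula $F(0,y)$ defines $\{\nu_l\}$. If $Z=\{m\sth F(\bar n,\bar m)\in X\}$, then $F(\overline{n+1},y)$ defines
\[
Z\cup\{m\sth X\vDash B(\bar k,\bar m)\text{ for some }k\in Z\}\cup\{F(\bar n,\bar m)\sth m\in Z\}\cup\{\neg F(\bar n,\bar m)\sth m\notin Z\}.
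\]
Put $Y_0:=\{\nu_l\}$ and
\[
Y_{n+1}:=Y_n\cup\bigcup_{\vphi\in Y_n}B_\vphi\cup\{F(\bar n,\bar m)\sth m\in Y_n\}\cup\{\neg F(\bar n,\bar m)\sth m\notin Y_n\}.
\]

We check by induction that $Y_n\subseteq I$, so that the definition makes sense, and that $I$ decides $Y_n$ by $F(\bar n,y)$. For $n=0$ both claims follow from \eqref{eq:basic}, since $\nu_l$ holds in every $X$. Assume them for $n$. Then each of the four parts of $Y_{n+1}$ is included in $I$. If $X\vDash I$, then $I\sqsubseteq X$, so the set $Z$ above is exactly $Y_n$. Hence $F(\overline{n+1},y)$ defines $Y_{n+1}$ in every $X\vDash I$, as required.

Now $Y:=\bigcup_nY_n$ satisfies (a), because $Y\subseteq I$. It satisfies (b) by construction. For $\vphi\in Y$ we have $B_\vphi\subseteq Y$, so $f_{l,\vphi}$ witnesses (c).

\smallskip
\emph{Step 2: an unsound member.} Since $\WF$ is not $\Sigma^1_1$, there is $l\in E\setminus\WF$. Take $Y$ and $F$ for this $l$. The tree $L_l$ has a branch. By (c) and \eqref{eq:U}, each $\vphi\in Y$ belongs to some $S_\vphi\in\mc C$ with $S_\vphi\subseteq Y$. So $Y$ is the union of a subfamily of $\mc C$, and by (a) this family is bounded. Its least upper bound $S\in\mc C$ satisfies
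\[
S=\bigcap\{S'\in\mc C\sth Y\subseteq S'\},
\]
and is therefore $\Pi^1_1(Y)$. By (b) and the $\omega$-rule, $S$ decides $Y$ by $\exists zF(z,y)$.

By Lemma \ref{lem:hard}, $S$ computes $\WF$, and hence a branch of $L_l$. Thus $S\nvDash\nu_l$, although $\nu_l\in Y\subseteq S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mc C$ be the class of consistent fixed points, and let $Y$ be the union of a subfamily that is bounded in $\mc C$. Then $Y$ is consistent, and $Y\subseteq J(Y)$ by monotonicity. The transfinite iterates of $J$ from $Y$ increase and stay below every member of $\mc C$ that includes $Y$. So they remain consistent and reach the least such member. If $\mc C$ were $\Sigma^1_1$, Proposition \ref{prop:join} would contradict classical soundness.
\end{proof}

\begin{corollary}\label{cor:vf}
Let $\Sigma$ be an extension of $\indt^-+\T\text{-}\mrm{Out}$ that has a standard model; examples are $\indt$ and $\vf$. Then $\Sigma$ is not an $\nat$-categorical axiomatization of the consistent fixed points of any monotone operator.
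\end{corollary}

\subsection{Arbitrary admissibility conditions}
Some supervaluation schemes, such as $\mrm{MC}$, are not classically sound. One might still hope that a suitable $\Phi$ of this kind yields an axiomatizable semantics. The next theorem excludes this. Its proof uses Lemma \ref{lem:sim} to set up a form of Montague's paradox \cite{Mo}.

\begin{thm}\label{thm:phi}
Let $\Phi\subseteq\mc P(\omega)$ be arbitrary. No $\Sigma^1_1$ class of consistent fixed points of $J_\Phi$ contains the least fixed point. Consequently, if $J_\Phi$ has consistent fixed points, they have no $\nat$-categorical axiomatization.
\end{thm}
\begin{proof}
Suppose that such a class $\mc C$ contains the least fixed point $I$. Then Lemma \ref{lem:sim} applies. Since $I$ is $\Pi^1_1$, there is a recursive function $p$ such that $\vphi\in I$ iff $p(\vphi)\in\WF$.

For $X\subseteq\Sent$ put $k(X):=X\setminus\{\neg\psi\sth\psi\in X\}$. Then $S\sqsubseteq X$ iff $S\subseteq k(X)$. Write $G_x(s,u)$ for $G(p(x),x,s,u)$, and let $C(x)$ be the $\lt$-formula expressing:
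\begin{quote}
$G_x(\varnothing,\varnothing)$; and whenever $s\in L_{p(x)}$ and $G_x(s,u)$, the node $u$ is in $U_x(k(\T))$, and for each child $s'$ of $s$ in $L_{p(x)}$ there is a child $u'$ of $u$ with $G_x(s',u')$.
\end{quote}
We claim that, for every sentence $\vphi$,
\begin{enumerate}
\item[(i)] if $\vphi\in I$, then $C(\corn\vphi)\in I$;
\item[(ii)] the sentence $C(\corn\vphi)\ra\vphi$ is in $I$.
\end{enumerate}

For (i), let $X\vDash I$. In $X$, the formula $G_{\corn\vphi}$ defines on $L_{p(\vphi)}$ a simulation in $U_\vphi(I)$. Moreover $U_\vphi(I)\subseteq U_\vphi(k(X))$, since $I\sqsubseteq X$. So $X\vDash C(\corn\vphi)$, and \eqref{eq:basic} applies.

Claim (ii) is trivial if $\vphi\in I$. Otherwise $L_{p(\vphi)}$ has a branch. Let $X\in\Phi$ be a precisification of $I$ with $X\vDash C(\corn\vphi)$. Following the branch, and choosing children as $C$ permits, we obtain a branch of $U_\vphi(k(X))$. By \eqref{eq:U} there is $S\in\mc C$ with $\vphi\in S\sqsubseteq X$. As $S=J_\Phi(S)$ and $X\in\Phi$, we get $X\vDash\vphi$. Hence the conditional belongs to $J_\Phi(I)=I$.

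Finally, take $\kappa$ provably equivalent to $\neg C(\corn\kappa)$. By (ii), $\kappa\in I$. By (i), $C(\corn\kappa)\in I$, so $\neg\kappa\in I$. This contradicts the consistency of $I$.
\end{proof}

\section{The $\nat$-categorical axiomatization of Henkin supervaluation}\label{sec:ncat}

A first-order theory cannot be expected to fix the range of a set quantifier. We therefore let that range vary, and require only that it contain the sets computable from the truth set.

We treat $\mrm{VB}$ and $\mrm{VC}$ together. Let $e\in\{\mrm{vb},\mrm{vc}\}$, let $\alpha_{\mrm{vb}}$ be $0=0$, and let $\alpha_{\mrm{vc}}$ be $\mrm{Con}$. Call $X$ \emph{admissible for} $S$ if $S\sqsubseteq X$ and $X\vDash\alpha_e$. For $\mc M\subseteq\mc P(\omega)$, the supervaluational jump computed in $\mc M$ is
\[
J^{\mc M}_e(S):=\{\vphi\sth X\vDash\vphi\text{ for all $X\in\mc M$ admissible for }S\}.
\]
We write $\mrm{Rec}(S)$ and $\mrm{Ar}(S)$ for the classes of sets recursive in $S$ and arithmetical in $S$.

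\subsection{The persistence axiom}
The following sentence says that the formula $A(x)$ defines an admissible precisification:
\[
\Prec_e(A):=\forall x(\T x\ra A(x))\wedge\forall x(A(x)\ra\Sent(x)\wedge\neg\T(\neg x))\wedge\alpha_e^A.
\]

\begin{dfn}
The \emph{persistence axiom} $\mrm{Pers}_e$ is the single sentence stating that, for all sentences $\vphi$ and all formulae $A$ with one free variable,
\[
\T\vphi\ra\T(\Prec_e(A)\ra\vphi^A).
\]
We put $\Sigma_{\mrm{vb}}:=\indt+\mrm{Pers}_{\mrm{vb}}$ and $\Sigma_{\mrm{vc}}:=\vf+\mrm{Pers}_{\mrm{vc}}$.
\end{dfn}

Informally, if $\vphi$ is true, then it is true that $\vphi$ survives any admissible way of filling the gaps.

\begin{thm}\label{thm:henkin}
For consistent $S\subseteq\Sent$, the following are equivalent:
\begin{enumerate}
\item $S\vDash\Sigma_e$;
\item $S=J_e^{\mrm{Ar}(S)}(S)$;
\item $S=J_e^{\mrm{Rec}(S)}(S)$;
\item $S=J_e^{\mc M}(S)$ for some $\mc M\supseteq\mrm{Rec}(S)$.
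\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). Since $\alpha_e\in S$, every $X\vDash S$ is admissible for $S$. So Lemma \ref{lem:orey} gives
\[
J_e^{\mrm{Ar}(S)}(S)\subseteq J_e^{\mrm{Rec}(S)}(S)\subseteq S.
\]
Conversely, let $\vphi\in S$, and let $X$ be admissible for $S$ and defined in $(\nat,S)$ by $A$. Then $S\vDash\Prec_e(A)$. Persistence and $\T$-Out yield $S\vDash\vphi^A$, that is, $X\vDash\vphi$. This proves (2) and (3), each of which implies (4).

Assume (4). Then $S$ is an $\omega$-theory containing $\alpha_e$. The set $S$ belongs to $\mc M$ and is admissible for itself, which gives $\T$-Out and the converse of (K5). If $\psi$ is a sentence and $\neg\psi\notin S$, then $S\cup\{\psi\}$ belongs to $\mc M$ and is admissible for $S$. So $\neg\T\corn\psi\notin S$, which gives the converse of (K6).

For persistence, suppose that $\Prec_e(A)\ra\vphi^A$ is not in $S$. By Lemma \ref{lem:orey} it fails in some $Z\vDash S$ whose \emph{whole theory} is recursive in $S$. The set $X$ defined by $A$ in $(\nat,Z)$ is therefore recursive in $S$, whatever the complexity of $A$. We have $S\sqsubseteq Z\sqsubseteq X$, $X\vDash\alpha_e$ and $X\nvDash\vphi$. Hence $\vphi\notin S$.
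\end{proof}

In particular, $\omega$-models of $\mrm{RCA}_0$ and of $\aca$ give rise to the same class of fixed points.

\begin{corollary}\label{cor:henkin}
Every consistent $\mrm{VB}$ fixed point satisfies $\Sigma_{\mrm{vb}}$, and the least $\mrm{VB}$ fixed point is the least standard model of $\Sigma_{\mrm{vb}}$. The same holds for $\mrm{VC}$ and $\Sigma_{\mrm{vc}}$.
\end{corollary}
\begin{proof}
For the first claim, take $\mc M=\mc P(\omega)$ in (4). If $S\vDash\Sigma_e$, then $J_e^{\mc P(\omega)}(S)\subseteq S$ by (3), so $S$ includes the least fixed point.
\end{proof}

Persistence also removes the unsupported disjunction discussed in \cite[\S\S7--8]{DNS}. There a standard model $S$ of $\indt$ is constructed which contains $\neg\tau_1\vee\neg\tau_2$, for truth-tellers $\tau_1,\tau_2$, but neither disjunct. The precisification $S\cup\{\tau_1,\tau_2\}$ shows that $S\nvDash\Sigma_{\mrm{vb}}$.

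\begin{remark}\label{rem:mc}
Let $\alpha_e$ be any $\lt$-sentence, for instance the admissibility condition of $\mrm{MC}$. The consistent sets satisfying (2) are then axiomatized by $\indt^-$, $\T\corn{\alpha_e}$ and the schema $\T\corn\vphi\wedge\Prec_e(A)\ra\vphi^A$. Indeed, the schema expresses one inclusion in (2), and Lemma \ref{lem:orey} gives the other.
\end{remark}

\subsection{Arbitrary models}
The correspondence does not depend on the standard numbers. As $\aca$ does not prove that full satisfaction classes exist, we formalize Kripke's definition with partial ones.

An \emph{$n$-valuation} is a set $H$ of sentences of logical depth at most $n$ which obeys Tarski's clauses up to that depth, with $\T$ interpreted by $X_H:=\{m\sth\T\bar m\in H\}$. A \emph{countermodel to $\vphi$ over $S$} is an $n$-valuation $H$, for some $n$ no smaller than the depth of $\vphi$, such that $\vphi\notin H$ and $X_H$ is admissible for $S$. Let $\mrm{Fix}_e(S)$ state that $S$ is consistent and consists of exactly the sentences with no countermodel over $S$. In an $\omega$-model $\mc M$ of $\aca$, this says that $S$ is a consistent fixed point of $J_e^{\mc M}$.

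\begin{thm}\label{thm:complete}
An $\lt$-structure $(M,S)$ satisfies $\Sigma_e$ iff $M$ expands to a model of $\aca$ in which $S$ is a set and $\mrm{Fix}_e(S)$ holds. Hence, for every $\lt$-sentence $\theta$,
\[
\Sigma_e\vdash\theta\quad\text{iff}\quad\aca\vdash\forall S(\mrm{Fix}_e(S)\ra\theta^{S}).
\]
\end{thm}
\begin{proof}
Let $(M,S)\vDash\Sigma_e$. By full induction, its parametrically definable sets form a model of $\aca$. If $\vphi\notin S$, the construction in Lemma \ref{lem:orey} can be performed inside $(M,S)$. It gives a set that includes $S$, omits $\vphi$, and obeys Tarski's clauses for all sentences of $M$. A restriction of this set is a countermodel to $\vphi$. For later use, note that the construction is uniform in $\vphi$ and needs only $\indt^-+\T\corn{\alpha_e}$.

Now let $\vphi\in S$, and suppose that $B(y,p)$, with parameter $p$, defines a countermodel to $\vphi$. Put $A_p(x):=B(\corn{\T\dot x},p)$. Let $V(y,p)$ say that $B(\cdot,p)$ is an $n$-valuation for some $n$ no smaller than the depth of $y$. The usual derivation of the Tarski biconditionals from the compositional clauses is primitive recursive in the sentence. So $M$ contains a $\pat$-proof of
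\[
V(\corn\vphi,\bar p)\wedge\vphi^{A_{\bar p}}\ra B(\corn\vphi,\bar p).
\]
By persistence and (K3), $S$ contains the instance at $y=\vphi$ and $p$ of the \emph{standard} formula
\[
\Prec_e(A_p)\wedge V(y,p)\ra B(y,p).
\]
Now $\T$-Out gives $B(\vphi,p)$, a contradiction. Thus $\mrm{Fix}_e(S)$ holds.

For the converse, argue in $\aca$ and assume $\mrm{Fix}_e(S)$. Arithmetical comprehension extends an $n$-valuation to an $(n+2)$-valuation, so $\psi\notin S$ implies $\neg\neg\psi\notin S$. Since $S$ is a set, induction shows that $\vphi\notin S$ implies $\neg^{2n}\vphi\notin S$ for all $n$. A countermodel to $\neg^{2n}\vphi$ is one to $\vphi$. So every sentence outside $S$ has countermodels of arbitrarily large depth. Also, by arithmetical induction, any given $\pat$-proof is sound for all sufficiently deep valuations.

This yields (K2)--(K4), since a deep countermodel to the conclusion is a countermodel to a premise. Axioms (K5)--(K7), the right-to-left parts of (K1), and $\T\corn{\alpha_e}$ follow directly from the definitions. For each standard $n$, every set determines an $n$-valuation. Applying this to $S$ gives $\T$-Out, the rest of (K1), and the converse of (K5). Applying it to $S\cup\{\psi\}$ gives the converse of (K6). Finally, if $H$ is a sufficiently deep countermodel to $\Prec_e(A)\ra\vphi^A$, then
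\[
\{\psi\sth\psi\text{ is no deeper than }\vphi\text{, and }\psi^A\in H\}
\]
is a countermodel to $\vphi$, by the transitivity of $\sqsubseteq$. This proves persistence.
\end{proof}

\subsection{The limit of the method}
Theorem \ref{thm:henkin} allows the precisifications recursive in any finite jump of $S$. The $\omega$-jump, which has the degree of $\Thy(S)$, is already too much. The proof follows the pattern of Friedman's incompleteness theorem for $\omega$-models \cite[\S VIII.5]{Si}. It codes sets into truth-value gaps, as in \cite{Bu,FHKS}.

\begin{thm}\label{thm:sharp}
Let $\Sigma\supseteq\indt^-$ be a recursively enumerable $\lt$-theory with a standard model. Then there is $S\vDash\Sigma$ such that some member of $S$ fails in a consistent precisification of $S$ recursive in $\Thy(S)$.
\end{thm}
\begin{proof}
Take $\lambda(x)$ provably equivalent to $\neg\T\corn{\lambda(\dot x)}$, with $x$ occurring free and with no initial negation sign. By (K5) and (K6), no $\omega$-theory contains $\lambda(\bar n)$ or $\neg\lambda(\bar n)$.

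By Tarski's clauses, the statement `$Y$ is the complete theory of a standard model of $\Sigma$, and $x\in Y$' is arithmetical in $Y$. Let $N(x)$ say that $Y=\{n\sth\T\corn{\lambda(\dot n)}\}$ does not have this property. Choose $\gamma$ provably equivalent to $\T\corn{N(\corn\gamma)}$.

Suppose $\Sigma+\gamma$ had no standard model. Then $N(\corn\gamma)$ would hold in every $X$, and so would belong to every $\omega$-theory. Every standard model of $\Sigma$ would then satisfy $\gamma$, a contradiction.

So there is $S\vDash\Sigma+\gamma$, and $N(\corn\gamma)\in S$. This sentence fails in the consistent precisification $S\cup\{\lambda(\bar n)\sth n\in\Thy(S)\}$.
\end{proof}

It follows that no nonempty class of consistent $\mrm{VB}$ or $\mrm{VC}$ fixed points of $\omega$-models of $\aca^+$ has an $\nat$-categorical axiomatization in $\lt$. Here $\aca^+$ is $\aca$ plus the existence of $\omega$-jumps.

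\section{Proof-Theory}\label{sec:pt}

\subsection{The strength of persistence}

\begin{prop}
$\Sigma_{\mrm{vb}}$ and $\Sigma_{\mrm{vc}}$ have the same arithmetical theorems as $\mrm{ID}_1$.
\end{prop}
\begin{proof}
The lower bound holds already for $\indt$; see \cite{FS,St} and \cite[\S6.4]{DNS}. For the upper bound we use two facts about $\mrm{KPU}$, Kripke--Platek set theory above the natural numbers. It is arithmetically conservative over $\mrm{ID}_1$, and it defines a class $V$ satisfying $\vf$ \cite{Ca90}. The definable classes of numbers in a model of $\mrm{KPU}$ satisfy $\aca$. By Theorem \ref{thm:complete}, it suffices to find one that satisfies $\mrm{Fix}_e$.

By the normal form theorem in $\aca$ \cite[\S V.1]{Si}, there are uniformly primitive recursive trees $W_\vphi$ whose branches project onto the sets $X_H$, for $H$ a countermodel to $\vphi$ over $\varnothing$. Say that a node $(\sigma,w)$ \emph{clashes} with $Z$ if, for some $i<|\sigma|$, either $\sigma(i)=0$ and $i\in Z$, or $\sigma(i)=1$ and $\neg i\in Z$. Countermodels over $Z$ correspond to branches that never clash with $Z$.

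For a class $D$ of pairs put $S_D:=\{\vphi\sth(\vphi,\varnothing)\in D\}$. Let $D$ be the least class that contains $(\vphi,u)$ whenever $u\notin W_\vphi$, or $u$ clashes with $S_D$, or $(\vphi,u')\in D$ for all children $u'$ of $u$. This is a positive arithmetical induction, so $D$ is definable and is included in every definable class closed under these rules.

If $\vphi\notin S_D$, the leftmost path avoiding $D$ gives a countermodel over $S_D$. Conversely, suppose a definable branch $b$ of $W_\vphi$ never clashes with $S_D$. Deleting from $D$ the pairs $(\vphi,u)$ with $u$ on $b$ leaves a closed class, so $\vphi\notin S_D$.

It remains to prove consistency. For $\vphi\notin V$, the first paragraph of the proof of Theorem \ref{thm:complete} provides a uniformly definable branch $b_\vphi$ of $W_\vphi$ that never clashes with $V$. The class of pairs $(\vphi,u)$ such that $\vphi\in V$ or $u$ is not on $b_\vphi$ is closed. Hence $S_D\subseteq V$, and $S_D$ is consistent.
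\end{proof}

\subsection{The strength of $\pk$, $\pk^+$, $\indt^-$ and $\indt^*$}
We recall the axiomatizations of $\mrm{SSK}$ from \cite[\S5]{DNS}. The set $\mrm{SSK}(S)$ consists of the $\pat$-consequences of the sentences that are Strong Kleene true over $S$. The $\T$-positive diagonal formula $\pi(x)$ says that $x$ is a literal which is Strong Kleene true over $\T$, or a compound sentence whose Strong Kleene clause is met when the truth of a component $y$ is read as $\T\corn{\pi(\dot y)}$.\footnote{We use the Strong Kleene clauses for all connectives and quantifiers, as the results of \cite[\S5]{DNS} require. The display there omits $\vee$ and $\exists$ and has misprints in the clauses for $\neg\wedge$ and $\neg\forall$.} The theory $\pk$ extends $\pat$ by
\begin{align}
\tag{TB$\pi$}&\T\corn{\pi(\dot x)}\lra\pi(x),\\
\tag{PK-$\T$}&\T x\lra\Sent(x)\wedge\exists y(\Sent(y)\wedge\pi(y)\wedge\mrm{Pr}_\pat(y\ra x)).
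\end{align}
The theory $\pk^+$ adds $\T$-Out and the schema $\mrm{PUTB}$ of uniform disquotation for $\T$-positive formulae.

For $\gamma\in\{\varepsilon_0,\varepsilon_1\}$, let $\mrm{RA}_{<\gamma}$ be $\mrm{PA}$ with a predicate for the Turing jump hierarchy along each $\delta<\gamma$, and with transfinite induction up to each such $\delta$ for all formulae. This version of ramified analysis has the arithmetical theorems of ramified truth $\mrm{RT}_{<\gamma}$, and its ordinal is $\vphi_\gamma0$ (see \cite{Fe64,Fe91}).

\begin{thm}\label{thm:strength}\hfill
\begin{enumerate}
\item $\pk$, $\indt^-$ and $\indt^*$ have the same arithmetical theorems as $\mrm{RA}_{<\varepsilon_0}$.
\item $\pk^+$ is equivalent to $\pk+\mrm{TI}_{\lt}(\varepsilon_0)$, and has the same arithmetical theorems as $\mrm{RA}_{<\varepsilon_1}$.
\end{enumerate}
\end{thm}

So $\pk^+$ is strictly stronger than its previously known lower bound $\mrm{PUTB}$. The upper bound for $\indt^*$ can also be obtained by observing that $\indt^*$ is a subtheory of the system $\mrm{VFM}$ analysed in \cite{DH}. Our proof covers all four theories, and begins with two lemmas.

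\begin{lemma}\label{lem:pk}
$\pk$ defines a fixed point of each positive arithmetical operator. Moreover, $\pk^+$ is equivalent to $\pk+\mrm{TI}_{\lt}(\varepsilon_0)$.
\end{lemma}
\begin{proof}
By (TB$\pi$), the predicate $\pi$ obeys the Strong Kleene clauses. An external induction therefore gives
\begin{equation}\label{eq:pos}
\pk\vdash\forall\vec t\,\bigl(\pi(\corn{\vphi(\vec t\,)})\lra\vphi(\vec t^{\,\circ})\bigr)\qquad\text{for $\T$-positive }\vphi.
\end{equation}
Given an operator form $A(X,x)$ positive in $X$, diagonalize to obtain a $\T$-positive $\vphi(x)$ equivalent to $A(\{z\sth\pi(\corn{\vphi(\dot z)})\},x)$. By \eqref{eq:pos}, it defines a fixed point.

Next, $\pk$ proves that $\T$ is consistent. If $\psi$ and $\neg\psi$ were true, then (PK-$\T$) and the clause for conjunction would make every sentence true. That includes $\pi(\corn{0=1})$, contrary to (TB$\pi$). Consequently every literal satisfying $\pi$ is classically true.

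By (PK-$\T$), all theorems of $\pat$ are true. With $\T$-Out this gives uniform reflection for $\pat$. Applied to Gentzen's proofs of transfinite induction below $\varepsilon_0$, reflection yields $\mrm{TI}_{\lt}(\varepsilon_0)$.

Conversely, argue in $\pk+\mrm{TI}_{\lt}(\varepsilon_0)$. Fix a formula $\vphi$, and suppose that $\T\corn{\vphi(\dot x)}$ and $\neg\vphi(x)$. Take $y$ such that $\pi(y)$ and $\pat\vdash y\ra\vphi(\bar x)$. We pass to negation normal forms, which preserves $\pi$, and read $\neg$ as De Morgan duality. Formalized cut elimination gives a recursive cut-free $\omega$-derivation of the sequent $\neg y,\vphi(\bar x)$, of height below $\varepsilon_0$.

Call $\psi$ \emph{rejected} if $\pi(\neg\psi)$, or if $\psi$ is a false closed instance of a subformula of $\vphi$. This is expressible because $\vphi$ is fixed. Rejected literals are false, so no initial sequent consists of rejected sentences. All components of a rejected disjunction or existential sentence are rejected, and some component of a rejected conjunction or universal sentence is rejected. So a sequent of rejected sentences in the derivation has a premise of the same kind. By transfinite induction there is no such sequent, yet the end sequent is one.

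This proves $\T$-Out. The other direction of $\mrm{PUTB}$ follows from \eqref{eq:pos} and (PK-$\T$).
\end{proof}

The second lemma is the method of asymmetric interpretation, as applied to truth in \cite{Ca89,LR}.

\begin{lemma}\label{lem:asym}
Let $\gamma\in\{\varepsilon_0,\varepsilon_1\}$. Let $\Sigma$ consist of $\pat+\mrm{TI}_{\lt}(<\gamma)$ and finitely many axioms $\forall\vec x(P_i\ra Q_i)$ with $P_i,Q_i$ $\T$-positive. Suppose that for each $\delta<\gamma$ the theory $\mrm{RA}_{<\gamma}$ defines a sequence $(Z_\beta)_{\beta\leq\delta}$, and proves that it is increasing and that
\[
Z_\beta\vDash P_i(\vec n)\quad\text{implies}\quad Z_{\beta+1}\vDash Q_i(\vec n)\qquad(\beta<\delta).
\]
Then every arithmetical theorem of $\Sigma$ is provable in $\mrm{RA}_{<\gamma}$.
\end{lemma}
\begin{proof}
Add the initial sequents $\Gamma,\neg P_i(\vec t\,),Q_i(\vec t\,)$ to the Tait calculus for $\lt$ with the $\omega$-rule. A theorem of $\Sigma$ has a recursive derivation of height below $\gamma$ with formulae of bounded complexity. The main formulae of initial sequents are $\T$-positive or $\T$-negative. So finitely many exponentiations of the height remove the cuts on all other formulae. An arithmetical theorem thus has a derivation of some height $\delta<\gamma$ containing only positive and negative formulae, still of bounded complexity.

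Let $\Gamma[\beta,\beta']$ say that some member of $\Gamma$ holds when negative formulae are evaluated in $Z_\beta$ and positive ones in $Z_{\beta'}$. This is preserved when $\beta$ decreases or $\beta'$ increases. By induction on $\eta\leq\delta$, each sequent $\Gamma$ of height $\eta$ in the derivation satisfies $\Gamma[\beta,\beta+2^\eta]$ whenever $\beta+2^\eta\leq2^\delta$. Initial sequents are covered by the hypothesis, and logical rules are immediate. For a cut on a positive $P$ with premises of height at most $\eta_0<\eta$, apply the induction hypothesis to $\Gamma,P$ at $\beta$ and to $\Gamma,\neg P$ at $\beta+2^{\eta_0}$.

Since complexity is bounded, this induction can be carried out in $\mrm{RA}_{<\gamma}$. At the root it yields the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strength}]
\emph{Lower bounds.} A jump hierarchy along $\delta$ and its complement are described by a simultaneous positive operator. Transfinite induction up to $\delta$ shows that the two parts of any fixed point are complementary. Now $\pat$ proves $\mrm{TI}_{\lt}(<\varepsilon_0)$, and $\pat+\mrm{TI}_{\lt}(\varepsilon_0)$ proves $\mrm{TI}_{\lt}(<\varepsilon_1)$. So Lemma \ref{lem:pk} gives the lower bounds for $\pk$ and $\pk^+$.

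The bound for $\indt^-$ is stated in \cite[\S6.4]{DNS}, and has the following short proof. Let the diagonal formula $H(\beta,x)$ say that $x$ is in the jump of $\{(\eta,y)\sth\eta<\beta\wedge\T\corn{H(\dot\eta,\dot y)}\}$. Transfinite induction and (K1)--(K6) show that each instance of $H$ is true if it holds, and has a true negation otherwise. By (K7), $H$ is disquotational, so it defines the hierarchy.

\smallskip
\emph{Upper bound for $\indt^*$.} Its truth axioms split into implications between $\T$-positive formulae; consistency becomes $\T x\wedge\T(\neg x)\ra0=1$. Let $Z_0=\varnothing$, and take unions at limits. Let $Z_{\beta+1}$ add to $Z_\beta$ the true equations and inequations, and the results of one application of (K2)--(K6). For each $\delta<\varepsilon_0$, the theory $\mrm{RA}_{<\varepsilon_0}$ defines this sequence up to $\delta$, together with satisfaction for its members and their finite variants.

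Suppose $Z_\beta$ is consistent. Let $X$ be $Z_\beta$, or $Z_\beta\cup\{\psi\}$ where $\psi$ is a sentence with $\neg\psi\notin Z_\beta$. Then $Z_\eta\sqsubseteq X$ for all $\eta\leq\beta$, and induction on $\eta$ gives $X\vDash Z_\eta$ for all $\eta\leq\beta+1$. The first choice of $X$ shows that $Z_{\beta+1}$ is consistent, so all stages are consistent. It also shows that $Z_\beta$ satisfies the left-to-right parts of (K1) and the converse of (K5). The second choice gives the converse of (K6). The remaining implications hold from $Z_\beta$ to $Z_{\beta+1}$ by construction. So Lemma \ref{lem:asym} applies.

\smallskip
\emph{Upper bounds for $\pk$ and $\pk^+$.} By Lemma \ref{lem:pk}, it suffices to apply Lemma \ref{lem:asym} to $\pk+\mrm{TI}_{\lt}(<\gamma)$ for both values of $\gamma$. Let $S_\beta$ be the increasing sequence of iterates of $\mrm{SSK}$ from $\varnothing$. Each step needs fewer than $\omega\cdot2$ jumps. So $\mrm{RA}_{<\gamma}$ defines the sequence, with satisfaction, up to any ordinal below $\gamma$.

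If $S_\beta$ is consistent, then Strong Kleene truth over $S_\beta$ implies classical truth, and so $S_\beta\vDash S_{\beta+1}$. By induction all stages are consistent and classically sound. Since $\pi$ is $\T$-positive, we get
\[
\pi(\bar n)\in S_\beta\ \Rightarrow\ S_\beta\vDash\pi(\bar n)\ \Rightarrow\ \pi(\bar n)\in S_{\beta+1}.
\]
These implications handle (TB$\pi$). By induction on the positive complexity $k$ of a sentence $y$, they also give
\[
S_\beta\vDash\pi(\bar y)\ \Rightarrow\ y\text{ is Strong Kleene true over }S_\beta\ \Rightarrow\ S_{\beta+k}\vDash\pi(\bar y).
\]
Hence, if either side of (PK-$\T$) holds in $S_\beta$, the other holds in $S_{\beta+\omega}$. The sequence $Z_\beta:=S_{\omega\cdot\beta}$ is as required.
\end{proof}

\section{Conclusion}

\subsection*{What must be given up}
By Theorem \ref{thm:main}, no operator has all four features listed in Section \ref{sec:intro}. Each operator below lacks exactly one of them, so none can be dropped from the theorem.

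\begin{center}
\begin{tabular}{lll}
Operator & Axioms & Missing feature\\ \hline
$\mrm{VB}$ & none & axiomatizability\\
$\mrm{SSK}$ & $\pk$ & closure\\
$\Theta$ & $\indt^-$ & classical soundness\\
$S\mapsto J_{\mrm{vb}}^{\mrm{Ar}(S)}(S)$ & $\indt+\mrm{Pers}_{\mrm{vb}}$ & monotonicity
\end{tabular}
\end{center}

\noindent The first row is due to \cite{FHKS} and the next two to \cite{DNS}. The last follows from Theorems \ref{thm:henkin} and \ref{thm:main}.

\subsection*{What can be kept}
The last option is the one closest to supervaluationism. A sentence is true just in case it holds in all admissible precisifications that the language can define. All of Kripke's fixed points are retained, and the least one is unchanged. Monotonicity fails only because the stock of definable precisifications varies with the truth set: for each fixed $\mc M$, the jump $J_e^{\mc M}$ is monotone. Theorem \ref{thm:complete} thus gives an exact sense in which $\vf$, completed by persistence, axiomatizes the semantics for which it was designed.

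\section{Open problems}

The proof of Theorem \ref{thm:henkin} uses the fact that a consistent set is admissible for itself. For $\mrm{MC}$ we have only Remark \ref{rem:mc}.

\begin{op}
Do recursive and arithmetical precisifications give the same fixed points for $\mrm{MC}$?
\end{op}

Revision theory also falls outside Theorem \ref{thm:main}, since its operator is not monotone.

\begin{op}
Is there a natural $\lt$-theory that is related to stable truth in revision sequences as $\Sigma_e$ is related to supervaluational truth in Theorem \ref{thm:complete}?
\end{op}

\end{document}
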